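# Tight Space Bounds for Parameterized Streaming Meta-theorems

Claude

*Autonomous unpublished manuscript*

## Abstract

Lokshtanov, Misra, Panolan, Ramanujan, Saurabh and Zehavi [SODA24] reduced streaming vertex deletion to streaming recognition. Suppose that a graph class $\mathcal H$ is defined by forbidden induced subgraphs on at most $d$ vertices and can be recognized in $\widetilde O(n)$ space. Their algorithm decides in $\widetilde O(k^{O(d^2)}n)$ space whether $k$ vertex deletions put a graph into $\mathcal H$. We study the true cost of this reduction and find that it depends on the number of passes.

- In one pass, $\widetilde O(kn)$ space suffices whenever the recognition algorithm is deterministic, is a linear sketch, or more generally gives an answer that does not depend on the order of the stream. This is optimal, already for Split Vertex Deletion and Threshold Vertex Deletion.
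- For arbitrary recognition algorithms, $\widetilde O(k^{d-1}n)$ space suffices. Some classes recognizable in two passes require $\Omega(k^{d-14}n)$ space.
- With infinitely many obstructions the reduction is false, even for $k=1$. If recognition is strengthened to reconstruction, we again obtain the optimal overhead $\widetilde O(kn)$.

## 1 Introduction

Parameterized streaming, which originates in [FK14, CCHM15], measures the memory of a streaming algorithm in terms of both the number $n$ of vertices and a parameter $k$. Many graph problems need $\Omega(n)$ bits even for $k=0$, so the natural target is $\widetilde O(f(k)n)$ space [CC19].

Lokshtanov et al. [LMP+24] proved two meta-theorems of this kind for vertex deletion to possibly dense graph classes. The first turns a semi-streaming recognition algorithm into a vertex-deletion algorithm, provided that the class has finitely many forbidden induced subgraphs. The second covers every hereditary class whose members can be reconstructed from the stream.

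Both results lose a large polynomial in $k$. For obstructions on at most $d$ vertices, the proof of the first runs the recognition algorithm on $k^{\Theta(d^2)}\operatorname{polylog} n$ subgraphs. The exponent matters, because a bound of $k^cn$ improves on storing the graph only when $k<n^{1/c}$. This raises two questions. Can the space be reduced to $\widetilde O(kn)$? Is finiteness of the obstruction set needed? We address both in this paper.

## 2 Our Contributions and Methodology

Fix a hereditary graph class $\mathcal H$.

> **Vertex Deletion to $\mathcal H$** (parameter $k$)
>
> **Input:** A graph $G$ and an integer $k$.
>
> **Task:** Decide whether $G$ has a *solution*, meaning a set $S$ of at most $k$ vertices with $G-S\in\mathcal H$.

We call $\mathcal H$ *$d$-bounded* if it is defined by forbidden induced subgraphs on at most $d$ vertices, where $d\ge2$. Each of our algorithms works in the same model, insertion-only or turnstile, as the algorithm it starts from, and has polynomial update time.

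### 2.1 Our First Meta-theorem: Optimal Space in One Pass

A one-pass recognition algorithm is *symmetric* if, once its random seed is fixed, its answer depends only on the final graph. Its memory contents may still depend on the order of the updates. Every deterministic algorithm and every linear sketch is symmetric.

**Theorem 2.1.** *Let $\mathcal H$ be $d$-bounded and have a symmetric one-pass recognition algorithm $\mathcal A$. Then Vertex Deletion to $\mathcal H$ has a randomized one-pass algorithm with $\widetilde O(kn)$ space. The post-processing time is $d^kn^{O(1)}$ if $\mathcal A$ is a linear sketch, and $2^{2^{O(k)}}n^{O(1)}$ in general. If $\mathcal A$ is deterministic, there is also a deterministic algorithm with $\widetilde O(k^2n)$ space and the same time bounds.*

This covers all four applications of the first meta-theorem of [LMP+24].

**Corollary 2.2.** *Split Vertex Deletion, Threshold Vertex Deletion, Cluster Vertex Deletion and Feedback Vertex Set on Tournaments have randomized one-pass turnstile algorithms with $\widetilde O(kn)$ space and $2^{O(k)}n^{O(1)}$ post-processing time.*

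**Theorem 2.3.** *For $1\le k\le n/4$, every randomized one-pass algorithm for Split Vertex Deletion or Threshold Vertex Deletion needs $\Omega(kn)$ space, even on insertion-only streams.*

**Proof overview for Theorem 2.1.** We take $O(\log n)$ random colorings with $O(k)$ colors. To determine all solutions, it suffices to know which unions of at most $d$ color classes induce graphs in $\mathcal H$. There are about $k^d$ such unions, which is too many to process separately. However, an edge meets at most two color classes. We therefore run $\mathcal A$ only on the edges between pairs of classes, using $O(k^2)\cdot\widetilde O(n/k)$ bits per coloring. The answer for a union is assembled after the stream, whenever it is needed.

### 2.2 Our Second Meta-theorem: Arbitrarily Many Passes

The next result has exactly the hypothesis of the first meta-theorem of [LMP+24].

**Theorem 2.4.** *Let $\mathcal H$ be $d$-bounded and have a $p$-pass recognition algorithm $\mathcal A$. Then Vertex Deletion to $\mathcal H$ has a randomized $p$-pass algorithm with $\widetilde O(k^{d-1}n)$ space and $d^kn^{O(1)}$ post-processing time. If $\mathcal A$ is deterministic, there is also a deterministic such algorithm with $\widetilde O(k^dn)$ space.*

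One might expect Theorem 2.1 to extend to several passes. It does not, and the exponent in Theorem 2.4 is optimal up to an additive constant.

**Theorem 2.5.** *Let $d\ge18$ and $r=d-14$. There is a $d$-bounded class $\mathcal H_r$ with a deterministic two-pass turnstile recognition algorithm and the following property. For every positive multiple $k$ of $2r$ and every $n\ge k^r$, every randomized $p$-pass algorithm for Vertex Deletion to $\mathcal H_r$ needs $\Omega(k^rn/p)$ space, even on insertion-only streams.*

**Proof overview for Theorem 2.5.** The relevant graphs contain $r$ selector vertices, which together address two rows of an arbitrary bipartite adjacency matrix. A recognition algorithm finds the address in its first pass and reads the two rows in its second. A solution can choose the surviving selectors in $\Omega(k^r)$ ways, so a deletion algorithm must account for that many rows.

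### 2.3 Classes with Infinitely Many Obstructions

**Theorem 2.6.** *Let $\mathcal H$ be hereditary and have a $p$-pass reconstruction algorithm. Suppose that Vertex Deletion to $\mathcal H$ has a static algorithm with $f(k)n^{O(1)}$ time and $\widetilde O(g(k)n)$ working space. Then it has a $p$-pass algorithm with $\widetilde O((k+g(k))n)$ space and $f(k)n^{O(1)}$ post-processing time. This algorithm is deterministic if both given algorithms are.*

Under the same hypotheses, [LMP+24] obtain $\widetilde O(k^{O(1)}g(k)n)$ space and $2^kf(k)n^{O(1)}$ time. Threshold graphs satisfy these hypotheses with $p=1$ and $g(k)=1$, so the term $kn$ is necessary by Theorem 2.3.

Recognition alone does not suffice for hereditary classes.

**Theorem 2.7.** *There is a hereditary class $\mathcal H_\infty$, recognized by a deterministic linear sketch of $O(n\log n)$ bits, for which every randomized $p$-pass vertex-deletion algorithm needs $\Omega(n^2/p)$ space. This holds for $k=1$ and insertion-only streams.*

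## 3 Related Work

We know of no earlier improvement of the two meta-theorems of [LMP+24]. Shih et al. [STTW26] recently classified the recognition problem for a single forbidden induced subgraph.

Several of our tools come from earlier work. Chitnis et al. [CCE+16] used a few random colorings with $O(k)$ colors for streaming Hitting Set. Bishnu et al. [BGK+18] adapted this method to solve $d$-Hitting Set with $\widetilde O(k^d)$ subset queries. Lemma 5.1, and hence Theorem 2.4, is a non-adaptive variant of their approach with a short proof.

Sketching about $k^2$ subgraphs on about $n/k$ vertices is an idea of Guha, McGregor and Tench [GMT15]. Assadi and Shah [AS23] showed that it gives $\widetilde O(kn)$ space for vertex connectivity.

Feldman et al. [FMS+10] showed that the states of a symmetric streaming algorithm can be merged using Savitch's theorem. Their statement squares the space. Lemma 5.2 adapts their idea to simple graph streams with only a logarithmic loss.

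The use of dispersers in Section 6 follows their use for selectors [Ind02]. Power sums of neighborhoods were used for graph reconstruction in [BMN+11].

## 4 Preliminaries

The vertex set is $[n]$, and $1\le k\le n$. The notation $\widetilde O$ hides factors polylogarithmic in $n$. Hidden constants and exponents may depend on $\mathcal H$ and on the given algorithms.

### 4.1 Streaming Algorithms

Graphs are simple. An update inserts an absent edge or, in the turnstile model, deletes a present one. Space is measured in bits and includes the working space of post-processing.

Following [LMP+24], a *recognition algorithm* decides membership in $\mathcal H$ in $\widetilde O(n)$ space, with polynomial update and post-processing time. A *reconstruction algorithm* also returns, when it accepts, a structure that answers adjacency queries in polynomial time and $\widetilde O(n)$ space.

Randomized algorithms err with probability at most $1/3$. Taking majorities over $O(\log n)$ independent copies makes polynomially many prescribed runs simultaneously correct with probability $1-1/n$. We always do this.

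A *symmetric* recognition algorithm draws a seed of $\widetilde O(n)$ bits and then runs deterministically in one pass. For each seed, its answer is a function of the final edge set. It is a *linear sketch* if its state is $\sum_{e\in E(G)}\lambda(e)$ in an abelian group, where $\lambda$ is determined by the seed, and both $\lambda$ and the group operations are computable in polynomial time and $\widetilde O(n)$ space.

### 4.2 Families of Colorings

A coloring $\chi$ of $[n]$ with $q$ colors is *balanced* if each class has size $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$. It *separates* $R$ from $S$ if $\chi(R)\cap\chi(S)=\emptyset$. We use two families of balanced colorings, each coloring having $\widetilde O(k)$ colors.

- The *random family* consists of $\lceil(d+2)\log_2n\rceil$ independent, uniformly random balanced colorings with $2dk$ colors. We store them explicitly.
- The *prime family* consists of the maps $v\mapsto v\bmod q$, where $q$ ranges over the first $dk\lceil\log_2n\rceil$ primes.

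**Lemma 4.1.** *Let $R,S\subseteq[n]$ be disjoint, with $|R|\le d$ and $|S|\le k$. Some coloring in the prime family separates them. With probability at least $1-n^{-d-2}$, so does some coloring in the random family.*

*Proof.* The product of $|u-v|$ over $u\in R$ and $v\in S$ is positive and less than $n^{dk}$. Hence one of the chosen primes does not divide it.

In a random balanced coloring with $q=2dk$ colors, two given vertices collide with probability at most $(\lceil n/q\rceil-1)/(n-1)\le1/q$. Each coloring therefore fails with probability at most $1/2$. ∎

### 4.3 Graph Classes

We use the following standard facts [Gol80]. A graph is *split* if its vertices can be partitioned into a clique and an independent set. Equivalently, it has no induced $2K_2$, $C_4$ or $C_5$. Whether a graph is split can be read off its degree sequence. A graph is *threshold* if it can be built by repeatedly adding an isolated or a dominating vertex. Threshold graphs are split, and reversing the construction recovers them from their vertex degrees.

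## 5 From Recognition to Vertex Deletion with Bounded Obstructions

### 5.1 An Implicit Hitting Set Instance

Let $\mathcal H$ be $d$-bounded, and let $\mathcal F$ be one of the two families of colorings. A *query* is a pair $(\chi,J)$, where $\chi\in\mathcal F$ and $J$ is a nonempty set of at most $d$ colors used by $\chi$. It asks whether $G[\chi^{-1}(J)]\in\mathcal H$. There are polynomially many queries. Define

$$\mathcal E=\{R\subseteq[n] : 1\le|R|\le d,\ \ G[\chi^{-1}(\chi(R))]\notin\mathcal H\text{ for all }\chi\in\mathcal F\}.$$

**Lemma 5.1.** *The solutions are exactly the sets of size at most $k$ that intersect every member of $\mathcal E$. This holds always for the prime family, and with probability at least $1-n^{-2}$ for the random family. Consequently, given an oracle for queries, the problem can be solved in $d^kn^{O(1)}$ time and $O(k\log n)$ additional space.*

*Proof.* The vertex set of every forbidden induced subgraph of $G$ belongs to $\mathcal E$. So every hitting set of size at most $k$ is a solution.

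Call a nonempty set $R$ of size at most $d$ *avoidable* if some solution is disjoint from it. For each avoidable $R$, fix one such solution $S_R$, independently of $\mathcal F$. There are at most $n^d$ sets $R$. By Lemma 4.1, with the stated probability, every avoidable $R$ is separated from $S_R$ by some $\chi\in\mathcal F$. Then $G[\chi^{-1}(\chi(R))]$ is an induced subgraph of $G-S_R$, so $R\notin\mathcal E$. Thus no member of $\mathcal E$ is avoidable, which means that every solution hits $\mathcal E$.

For the algorithm, enumerate the sets of size at most $d$ to find a member of $\mathcal E$ disjoint from the current partial solution, and branch on its vertices. The recursion has depth at most $k$ and stores $O(\log n)$ bits per level. The family $\mathcal E$ is never stored. ∎

*Proof of Theorem 2.4.* Run $\mathcal A$ for all queries in parallel and apply Lemma 5.1. A coloring with $q=\widetilde O(k)$ colors gives at most $q^d$ queries, each on at most $d\lceil n/q\rceil$ vertices. It therefore costs $\widetilde O(q^{d-1}n+q^d)=\widetilde O(k^{d-1}n)$ bits. The random family has $O(\log n)$ colorings and the prime family has $\widetilde O(k)$. ∎

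### 5.2 Replaying a Memory State

Fix a seed for a symmetric algorithm $\mathcal A$ on the vertex set $[m]$. Let $\varphi(E)$ be its answer when the final edge set is $E$.

**Lemma 5.2.** *Let $P\subseteq\binom{[m]}2$ be a set whose membership can be tested in polynomial time and $\widetilde O(m)$ space. Let $\sigma$ be the state of $\mathcal A$ after a stream that touches only pairs in $P$ and ends with edge set $E$. From $\sigma$, in $\widetilde O(m)$ space and $2^{\widetilde O(m)}$ time, one can list the edges of a set $E'\subseteq P$ such that*

$$\varphi(E'\cup F)=\varphi(E\cup F)\qquad\text{for every }F\subseteq\textstyle\binom{[m]}2\setminus P.\tag{1}$$

*Proof.* States have $s=\widetilde O(m)$ bits. Consider the following reachability test. We are given two states and an interval of the lexicographically sorted list of $P$, or of its complement. We ask whether inserting some subset of that interval, in order, leads from the first state to the second.

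To decide this, halve the interval, try every $s$-bit string as the middle state, and recurse on both halves. An update that exceeds the time or space bound of $\mathcal A$ is treated as undefined. The list has fewer than $m^2$ pairs, so the recursion has depth $O(\log m)$. The test thus takes $\widetilde O(m)$ space and $2^{\widetilde O(m)}$ time. The same procedure works for pairs of states that receive identical insertions.

Now search for a state $\sigma'$ satisfying two conditions.

1. Inserting some subset of $P$ in order leads from the initial state to $\sigma'$.
2. No subset of the complement of $P$, inserted in order, leads from $(\sigma,\sigma')$ to two states with different answers.

Both can be checked with the reachability test. Suppose that a set $E'$ witnesses condition 1. Every continuation in condition 2 is then a legal stream from both $\sigma$ and $\sigma'$, so condition 2 is precisely (1). A suitable $\sigma'$ exists, since inserting $E$ itself in order produces one.

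It remains to list a witness for condition 1. Start at the initial state and scan $P$. Skip the current pair if $\sigma'$ is reachable using only later pairs. Otherwise insert the pair and output it. The state $\sigma'$ remains reachable throughout, so the scan ends there. ∎

### 5.3 The One-pass Algorithm

*Proof of Theorem 2.1.* Fix $\chi\in\mathcal F$ with $q$ colors. For a query with $J=\{j_1<\dots<j_h\}$, define its *shape* to be $(n_1,\dots,n_h)$, where $n_a=|\chi^{-1}(j_a)|$. Since $\chi$ is balanced, there are fewer than $2^{d+1}$ shapes.

Put $m=\sum_an_a$, and divide $[m]$ into consecutive intervals $I_1,\dots,I_h$ of these lengths. Identify $\chi^{-1}(j_a)$ with $I_a$ in increasing order. For $a\le b$, let $P_{ab}$ consist of the pairs with one end in $I_a$ and the other in $I_b$. These sets partition $\binom{[m]}2$.

The relabeled substream on $P_{ab}$ depends only on the shape, the positions $a,b$, and the colors $j_a,j_b$. We call this data a *piece*. There are $O(q^2)$ pieces in total, over all queries for $\chi$.

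**Processing the stream.** Draw one seed for each shape. For each piece, run a copy of $\mathcal A$ on $[m]$ with the seed of its shape, and feed it only the substream of that piece. As $m\le d\lceil n/q\rceil$, this takes $\widetilde O(qn+q^2)=\widetilde O(kn)$ bits per coloring.

**Post-processing.** Consider a query, and let $E_{ab}\subseteq P_{ab}$ be the final edge sets of its pieces. We compute $\varphi(\bigcup E_{ab})$ as follows.

If $\mathcal A$ is linear, add the states of the pieces and run its post-processing. This takes polynomial time.

In general, apply Lemma 5.2 to each piece and feed the resulting sets $E'_{ab}$ into one fresh copy of $\mathcal A$ with the same seed. By (1), replacing the sets $E_{ab}$ by $E'_{ab}$ one at a time never changes $\varphi$. So this copy returns $\varphi(\bigcup E_{ab})$.

In both cases we obtain the answer that $\mathcal A$ would have given on the queried graph. Taking majorities over $O(\log n)$ independent choices of seeds makes all queries correct with high probability. We now apply Lemma 5.1, recomputing each answer when it is needed. The total space is $\widetilde O(kn)$ with the random family and $\widetilde O(k^2n)$ with the prime family.

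For linear $\mathcal A$ the time is $d^kn^{O(1)}$. Otherwise it is $2^{\widetilde O(n)}$, which is $2^{2^{O(k)}}$ when $k>\log_2n$. When $k\le\log_2n$ we use Theorem 2.4 instead, whose space is then $\widetilde O(n)$. ∎

*Proof of Corollary 2.2.* The four classes are $5$-bounded. Their recognition algorithms in [LMP+24] keep the vertex degrees (out-degrees for tournaments) and, for cluster graphs, the connectivity sketch of [AGM12]. All of these are linear sketches. For tournaments, Lemma 5.1 and the linear case above apply unchanged with arcs in place of edges. ∎

## 6 From Reconstruction to Vertex Deletion with Unbounded Obstructions

We show that if a solution exists, then all of $G$ can be recovered in $\widetilde O(kn)$ space. We need explicit dispersers.

**Proposition 6.1 ([TUZ07]).** *For every $n$ and every power of two $K\le n$, there is a bipartite graph with sides $[n]$ and $[M]$ and left degree $D=\operatorname{polylog}n$, where $M=\Omega(KD/\log^3n)$, in which every $K$ left vertices have at least $M/2$ neighbors in total. The neighbors of a left vertex are computable in $\operatorname{polylog}n$ time.*

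*Proof of Theorem 2.6.* Choose a power of two $K=\Theta(k\log^3n)$, with a constant large enough that $M>2kD$. If $K>n$, we can afford to store $G$. Otherwise take the disperser, and note that $M\le2KD=\widetilde O(k)$. Write $\Gamma$ for neighborhoods in the disperser, and put $V_j=\Gamma(j)$ for $j\in[M]$.

**Streaming phase.** Run the reconstruction algorithm on $G[V_i\cup V_j]$ for all $i\le j$. These graphs have at most $(M+1)Dn=\widetilde O(kn)$ vertices in total. Also fix a prime $\pi\in(n,2n]$, and maintain for every vertex $v$ the sums

$$\sum_{u\in N_G(v)}u^i\bmod\pi\qquad(0\le i<2K).$$

The total space is $\widetilde O(kn)$.

**Post-processing phase.** Call a pair of vertices *known* if it lies in some accepted graph $G[V_i\cup V_j]$. We can look up whether a known pair is an edge.

Suppose that $S$ is a solution, and let $B=\{v:\Gamma(v)\subseteq\Gamma(S)\}$. Since $|\Gamma(B)|\le kD<M/2$, we have $|B|<K$. Every vertex outside $B$ lies in some $V_j$ disjoint from $S$. By heredity, every pair of vertices outside $B$ is therefore known.

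Greedily compute a maximal matching of unknown pairs. If it has at least $K$ pairs, there is no solution and we reject. Otherwise its vertex set $X$ has size less than $2K$ and meets every unknown pair.

For $v\notin X$, we know $N_G(v)\setminus X$. Subtracting its contribution from the stored sums leaves a Vandermonde system of full column rank for the indicator vector of $N_G(v)\cap X$. Solve this system and store the result. After doing so for all $v\notin X$, we also know $N_G(v)\setminus X$ for every $v\in X$. The same computation then recovers the edges inside $X$.

This takes polynomial time and $\widetilde O(Kn)$ space. We can now answer every adjacency query in $G$, so one run of the static algorithm finishes the computation. ∎

## 7 Lower Bounds

Suppose that Alice and Bob hold disjoint sets of edges. A $p$-pass algorithm with space $s$ gives them a protocol with $O(ps)$ bits, and the protocol is one-way if $p=1$. We use two bounds on randomized communication with error $1/3$.

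**Proposition 7.1 (Index [KNR99]).** *If Alice has $x\in\{0,1\}^M$ and Bob has $i\in[M]$, a single message from which Bob learns $x_i$ needs $\Omega(M)$ bits.*

**Proposition 7.2 (Tribes [JKS03]; see also [Wat20]).** *Let $\ell\ge2$. If Alice has $X_1,\dots,X_M\subseteq[\ell]$ and Bob has $Y_1,\dots,Y_M\subseteq[\ell]$, deciding whether $X_i\cap Y_i=\emptyset$ for some $i$ needs $\Omega(M\ell)$ bits, for any number of rounds.*

### 7.1 Split and Threshold Graphs

*Proof of Theorem 2.3.* Take hubs $h_1,\dots,h_{k+1}$, a set $P$ of $k+1$ vertices, a set $Q$ of $k+2$ vertices, two vertices $t,t'$, and leaves $b_1,\dots,b_\ell$, where $\ell=n-3k-6$.

Alice holds a $(k+1)\times\ell$ bit matrix $x$ and uses it as the adjacency matrix between hubs and leaves. Bob holds a position $(i,j)$. He joins $P$ to every hub other than $h_i$, makes $Q$ a clique, and joins both $h_i$ and $b_j$ to all of $Q\cup\{t,t'\}$.

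After any $k$ deletions, a vertex of $P$ and two vertices of $Q$ survive. Together with any surviving hub other than $h_i$, they induce $2K_2$. So the only possible solution is the set of the other $k$ hubs.

If $x_{ij}=0$, the remaining graph has an induced $C_4$ on $h_i,t,b_j,t'$, and is neither split nor threshold. If $x_{ij}=1$, it is threshold. To build it, start from $Q$ and add, in order, the isolated vertices $t,t'$, the dominating vertex $b_j$, the other leaves adjacent to $h_i$ as isolated vertices, the dominating vertex $h_i$, and all remaining vertices as isolated vertices. Proposition 7.1 gives the bound. ∎

### 7.2 A Class Recognizable in Two Passes

Fix $r\ge4$. A vertex $w$ is an *apex* of $G$ if $G-w$ is split. Given $w$, write $N=N_G(w)$ and $U=V(G)\setminus(N\cup\{w\})$. A vertex of $N$ is *heavy* if it has at least three neighbors in $U$. We call $w$ *valid* if the following conditions hold.

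- **(V1)** $N$ contains at most one clique of size $r+1$. In particular, it contains none of size $r+2$.
- **(V2)** The heavy vertices are pairwise adjacent.
- **(V3)** If $Q\subseteq N$ is a clique of size $r+1$, then at most two vertices of $U$ are adjacent to all of $Q$. If there are two, every other vertex of $U$ is adjacent to at least one of them.

The class $\mathcal H_r$ consists of the split graphs, the graphs with at least two apices, and the graphs whose only apex is valid. Theorem 2.5 follows from the next three lemmas.

**Lemma 7.3.** *The class $\mathcal H_r$ is $(r+14)$-bounded.*

*Proof.* We first prove heredity. Let $G'$ be a non-split induced subgraph of $G\in\mathcal H_r$. Every apex of $G$ lies in $G'$ and is an apex of $G'$. So $G'$ has an apex, and if it has only one, this is also the only apex of $G$. Conditions (V1)–(V3) pass to induced subgraphs containing that vertex. Hence $G'\in\mathcal H_r$.

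To bound the obstructions, we use an observation going back to Erdős and Gallai [EG61]. Consider $t\ge2$ sets of size at most $h$ that form a minimal family with empty intersection. For each set, choose a point that lies in all the others but not in it. Each set contains $t-1$ of these $t$ points. So the union has size at most

$$t+t(h-t+1)\le(h+2)^2/4.$$

Let $G\notin\mathcal H_r$, and consider the vertex sets of its induced copies of $2K_2$, $C_4$ and $C_5$. Their intersection is the set of apices. If it is empty, the observation with $h=5$ gives a non-split induced subgraph with no apex on at most 12 vertices.

Otherwise $G$ has a unique apex $w$, which is invalid. Remove $w$ from each set and apply the observation with $h=4$. This gives at most nine further vertices such that every induced subgraph containing them and $w$ is non-split and has $w$ as its only apex.

At most $r+4$ more vertices witness that $w$ is invalid. Eight suffice for (V2), and $r+4$ suffice for (V3). For (V1), take a split partition of $G[N]$. If its clique has at least $r+2$ vertices, use $r+2$ of them. Otherwise any two cliques of $G[N]$ have at most $r+3$ vertices together.

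Thus $G$ has an induced subgraph outside $\mathcal H_r$ on at most $1+9+(r+4)$ vertices. ∎

**Lemma 7.4.** *The class $\mathcal H_r$ has a deterministic two-pass turnstile recognition algorithm.*

*Proof.* In the first pass, run the deterministic algorithm of Theorem 2.4 for split graphs with $k=1$. By Lemma 5.1, it tells us whether $G$ is split and identifies all apices. Also maintain the integer sums $\sum_{u\in N_G(v)}u^i$ for every $v$ and $0\le i\le r+4$. By Newton's identities, such sums determine any set of size at most $r+4$. So we learn all degrees, and the neighborhood of every vertex of degree at most $r+4$.

We are done unless $G$ is non-split and has a unique apex $w$. If at most $r+4$ vertices have degree greater than $r+4$, store their neighborhoods in the second pass. We then know $G$ and can test validity directly.

Assume otherwise, and fix for the analysis a partition of $G-w$ into a clique $K$ and an independent set $I$. Then $|K|\ge r+4$. Indeed, if $|K|\le r+3$, only vertices of $K\cup\{w\}$ could have degree greater than $r+4$.

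Let $B$ be the set of vertices of $N$ with degree at least $r+3$. We claim that $|B|\le r+3$ if $w$ is valid. By (V1), $|N\cap K|\le r+1$. By (V2), at most one vertex of $N\cap I$ is heavy. A non-heavy vertex of $B\cap I$ has at least $r$ neighbors in $N\cap K$, so it lies in an $(r+1)$-clique in $N$. By (V1), there is at most one such vertex. This proves the claim.

We know $N\setminus B$, since we know the neighborhoods of all low-degree vertices. Subtracting its contribution from the sums of $w$ gives the power sums of $B$, including $|B|$. Reject if $|B|>r+3$, and otherwise recover $B$.

In the second pass, store the neighborhoods of the vertices in $B$. For every $c\in B$ of degree exactly $r+3$, also store the neighborhoods of all neighbors of $c$. This takes $O(n)$ bits. We now know the neighborhood of every vertex in $N$, so we can check (V1), (V2) and the first sentence of (V3).

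Suppose that these checks pass, that the clique $Q$ exists, and that it has two common neighbors $a,a'\in U$. If $Q\subseteq K$, then $K\subseteq Q\cup\{a,a'\}$, contradicting $|K|\ge r+4$. Hence $Q$ contains a vertex $c\in I$, and $Q\setminus\{c\}\subseteq K$. Every neighbor of $c$ outside $Q\cup\{w\}$ lies in $K$ and is therefore adjacent to all of $Q$. By (V1) it lies in $U$. Consequently,

$$N_G(c)=(Q\setminus\{c\})\cup\{w,a,a'\}.$$

So $c\in B$ has degree $r+3$. We have therefore stored the neighborhoods of $a$ and $a'$, and can check the rest of (V3). ∎

**Lemma 7.5.** *For $k$ and $n$ as in Theorem 2.5, Vertex Deletion to $\mathcal H_r$ in $p$ passes needs $\Omega(k^rn/p)$ space.*

*Proof.* Write $k=2r(m-1)$, and put $\ell=n-1-2rm-3m^r$. Since $m\le k/r$ and $n\ge k^r$, we have $\ell\ge n/2\ge k+3$. By the binomial theorem, $m^r\ge1+(2^r-1)(m-1)\ge k+3$.

Alice and Bob hold sets $X_\alpha,Y_\alpha\subseteq[\ell]$ for $\alpha\in[m]^r$. They build a graph $G$ with the following vertices and edges.

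- There are *selectors* $z_{i,t}$ and $z'_{i,t}$ for $i\in[r]$ and $t\in[m]$. Two selectors are adjacent unless they have the same $i$ and different $t$.
- There are *rows* $a_\alpha,a'_\alpha$ for $\alpha\in[m]^r$. They form a clique and are adjacent to all selectors.
- There are *columns* $b_1,\dots,b_\ell$, adjacent to all selectors. Alice inserts $a_\alpha b_j$ when $j\notin X_\alpha$. Bob inserts $a'_\alpha b_j$ when $j\notin Y_\alpha$.
- For each $\alpha$ there is a *pointer* $c_\alpha$, adjacent to $a_\alpha$, $a'_\alpha$ and $z_{1,\alpha_1},\dots,z_{r,\alpha_r}$.
- There is a vertex $w$, adjacent to all pointers and all unprimed selectors.

Alice also inserts all edges that do not depend on the inputs. Define

$$T_\alpha=\{w\}\cup\{z_{i,t},z'_{i,t}:i\in[r],\ t\ne\alpha_i\}.$$

This set has size $k+1$. The graph $G-T_\alpha$ is split, since the rows and the remaining selectors form a clique, while the pointers and columns form an independent set.

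Conversely, let $G-T$ be split with $|T|\le k+1$. Two columns avoid $T$, and they induce a $C_4$ with any two nonadjacent selectors. So for each $i$, all surviving selectors with first index $i$ have the same second index. Moreover, there are distinct $\alpha,\beta$ whose pointers and rows avoid $T$. The vertices $w,c_\alpha,a_\beta,a'_\beta$ induce $2K_2$, so $w\in T$. It follows that $T$ is one of the sets $T_\alpha$.

Now let $S$ be a solution. By the previous paragraph, $G-S$ is not split. It thus has an apex $v$, and $S=T_\alpha\setminus\{v\}$ for some $\alpha$. Distinct sets $T_\alpha$ share at most $k-1$ vertices, so deleting any set of the form $T_\alpha\setminus\{v\}$ leaves $v$ as the only apex. A selector cannot be valid, because its neighborhood contains the clique of $2m^r\ge r+2$ rows. Hence a solution exists if and only if $w$ is valid in $G-(T_\alpha\setminus\{w\})$ for some $\alpha$.

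In that graph, the only $(r+1)$-clique in $N$ is $Q=\{c_\alpha,z_{1,\alpha_1},\dots,z_{r,\alpha_r}\}$, so (V1) holds. Pointers are not heavy and the surviving selectors are pairwise adjacent, so (V2) holds. The common neighbors of $Q$ in $U$ are exactly $a_\alpha$ and $a'_\alpha$. The other vertices of $U$ adjacent to neither of them are the columns $b_j$ with $j\in X_\alpha\cap Y_\alpha$. Thus (V3) holds exactly when $X_\alpha\cap Y_\alpha=\emptyset$.

By Proposition 7.2, the players need $\Omega(m^r\ell)=\Omega(k^rn)$ bits. ∎

### 7.3 Finiteness Is Necessary

*Proof of Theorem 2.7.* The *core* of a graph is the union of those components that contain a vertex of degree at least three. A *ring* is a component that is a cycle of length at least four. A nonempty graph $F$ is *good* if its minimum degree is odd and its vertices of degree less than $|V(F)|/2$ have pairwise distinct degrees.

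A graph belongs to $\mathcal H_\infty$ if its core $F$ is split and, for every ring $C$, one of the following holds:

- $|V(F)|<|V(C)|$;
- $|V(F)|=|V(C)|$ and $F$ is good.

**Heredity.** Deleting a vertex outside the core leaves the core unchanged and creates no ring. Deleting a core vertex makes the core strictly smaller and keeps it split. It also creates no ring, since split graphs have no induced cycle of length at least four. So $\mathcal H_\infty$ is hereditary.

**Recognition.** Maintain $\sum_{u\in N_G(v)}u^i$ for every $v$ and $i=0,1,2$. This linear sketch gives all degrees and the neighborhoods of all vertices of degree at most two. We can therefore identify the components outside the core, and hence the rings and the degree sequence of the core. That sequence determines whether the core is split and whether it is good.

**Hardness.** Let $M\ge2$ be even, and let Alice and Bob hold $X_i,Y_i\subseteq[M]$ for $i\in[M]$. The graph $G$ is the disjoint union of two cycles of length $12M$ and a split graph $F$ on $12M+1$ vertices. Other values of $n$ are handled by adding isolated vertices.

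The clique of $F$ consists of rows $v_1,\dots,v_M$ and $9M$ padding vertices. Its independent set consists of $b_0$ and of $b_j,b'_j$ for $j\in[M]$. The vertex $b_0$ is adjacent to exactly the rows. Alice joins $b_j$ to $v_i$ when $j\notin X_i$, and to enough padding vertices to give it degree $M+4j$. Bob joins $b'_j$ to $v_i$ when $j\in Y_i$, and to enough padding vertices to give it degree $M+4j+1$.

At least one ring survives any single deletion, so a solution for $k=1$ must consist of a vertex $v$ of $F$. The core of $G-v$ is then $F-v$, which has exactly $12M$ vertices. Thus $\{v\}$ is a solution if and only if $F-v$ is good. In $F-v$, the vertices of degree less than $6M$ are precisely the remaining vertices of the independent set.

If $v$ is not a row, the minimum degree of $F-v$ is $M$, or $M+4$ when $v=b_0$. Both are even. If $v=v_i$, the minimum degree is $M-1$, which is odd. The only possible coincidence among small degrees is then between $b_j$ and $b'_j$ for some $j$. It occurs exactly when $v_i$ is adjacent to $b'_j$ but not to $b_j$, that is, when $j\in X_i\cap Y_i$.

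So a solution exists if and only if $X_i\cap Y_i=\emptyset$ for some $i$. Proposition 7.2 gives $\Omega(M^2)=\Omega(n^2)$ bits of communication. ∎

## 8 Concluding Remarks and Discussion

For $d$-bounded classes, the worst-case space cost of passing from recognition to vertex deletion is a factor $\widetilde\Theta(k)$ for symmetric one-pass algorithms, and $k^{d-O(1)}$ once two passes are allowed. Our results leave the following questions open.

- Does Theorem 2.1 hold for randomized one-pass algorithms whose errors depend on the order of the stream? For these we prove only the bound of Theorem 2.4.
- Can the post-processing in Theorem 2.1 be made single-exponential without linearity? Can its deterministic bound be lowered to $\widetilde O(kn)$, as in Theorem 2.6?
- Where between $d-14$ and $d-1$ does the optimal multi-pass exponent lie?
- Is $\widetilde O(kn)$ optimal for Cluster Vertex Deletion and Feedback Vertex Set on Tournaments? Theorem 2.3 does not cover these two problems.

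## References

[AGM12] K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012.

[AS23] S. Assadi, V. Shah. Tight bounds for vertex connectivity in dynamic streams. SOSA 2023.

[BGK+18] A. Bishnu, A. Ghosh, S. Kolay, G. Mishra, S. Saurabh. Almost optimal query algorithm for hitting set using a subset query. arXiv:1807.06272. Preliminary version in ISAAC 2018.

[BMN+11] F. Becker, M. Matamala, N. Nisse, I. Rapaport, K. Suchan, I. Todinca. Adding a referee to an interconnection network: what can(not) be computed in one round. IPDPS 2011.

[CC19] R. Chitnis, G. Cormode. Towards a theory of parameterized streaming algorithms. IPEC 2019.

[CCE+16] R. Chitnis, G. Cormode, H. Esfandiari, M. Hajiaghayi, A. McGregor, M. Monemizadeh, S. Vorotnikova. Kernelization via sampling with applications to dynamic graph streams. arXiv:1505.01731; SODA 2016.

[CCHM15] R. Chitnis, G. Cormode, M. Hajiaghayi, M. Monemizadeh. Parameterized streaming: maximal matching and vertex cover. SODA 2015.

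[EG61] P. Erdős, T. Gallai. On the minimal number of vertices representing the edges of a graph. Publ. Math. Inst. Hungar. Acad. Sci. 6, 1961.

[FK14] S. Fafianie, S. Kratsch. Streaming kernelization. MFCS 2014.

[FMS+10] J. Feldman, S. Muthukrishnan, A. Sidiropoulos, C. Stein, Z. Svitkina. On distributing symmetric streaming computations. ACM Transactions on Algorithms 6(4), 2010.

[GMT15] S. Guha, A. McGregor, D. Tench. Vertex and hyperedge connectivity in dynamic graph streams. PODS 2015.

[Gol80] M. C. Golumbic. *Algorithmic Graph Theory and Perfect Graphs*. Academic Press, 1980.

[Ind02] P. Indyk. Explicit constructions of selectors and related combinatorial structures, with applications. SODA 2002.

[JKS03] T. S. Jayram, R. Kumar, D. Sivakumar. Two applications of information complexity. STOC 2003.

[KNR99] I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. Computational Complexity 8, 1999.

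[LMP+24] D. Lokshtanov, P. Misra, F. Panolan, M. S. Ramanujan, S. Saurabh, M. Zehavi. Meta-theorems for parameterized streaming algorithms. SODA 2024, 712–739. arXiv:2308.01598.

[STTW26] Y.-S. Shih, M.-T. Tsai, Y.-C. Tsai, Y.-S. Wu. Space complexity dichotomies for subgraph finding problems in the streaming model. arXiv:2602.08002.

[TUZ07] A. Ta-Shma, C. Umans, D. Zuckerman. Lossless condensers, unbalanced expanders, and extractors. Combinatorica 27, 2007.

[Wat20] T. Watson. Communication complexity with small advantage. Computational Complexity 29, 2020.
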